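\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\X}{\mathscr{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Tr}{\operatorname{Tr}}
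\newcommand{\git}{/\!\!/}

\title[A Jordan--H\"older theorem for quasi-BPS decompositions]{A Jordan--H\"older theorem for quasi-BPS decompositions of symmetric quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The category of matrix factorizations of a symmetric quiver with potential has a semiorthogonal decomposition into Hall products of quasi-BPS categories. It is induced by a decomposition of the derived category of the moduli stack of representations. We prove that, for every symmetric quiver and a generic weight, the latter is the finest one up to phantoms, and that its summands are intrinsic. Namely, any semiorthogonal decomposition of this derived category agrees with a unique regrouping of the quasi-BPS summands on all additive invariants, including the K-theory of matrix factorizations for any potential. In particular, the PBW decomposition of the cohomological Hall algebra does not in general lift to a semiorthogonal decomposition.
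\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The PBW theorem of Davison--Meinhardt \cite{DM} describes the cohomological Hall algebra of a symmetric quiver with potential in terms of symmetric powers of BPS cohomology. Its categorical counterpart, initiated in \cite{P}, is a semiorthogonal decomposition into Hall products of quasi-BPS categories. P\u adurariu--Toda \cite[Subsection 1.3]{PT} gave it an explicit form, indexed by increasing slopes, under parity conditions on the quiver. Bu--P\u adurariu--Toda \cite{BPT} removed these conditions.

The categorical statement is coarser than the cohomological one, because factors of equal slope stay together in one summand. It also depends on choices, and it can be mutated. One may thus ask whether it can be refined, and whether its summands are intrinsic. In \cite[\S1.1.4]{BPT} it is expected that a finer decomposition exists in rational K-theory but has no categorical origin. The indecomposability results known to us, see \cite[Subsection 1.6]{PT} and \cite{SVdB2}, concern crepant categories and do not cover non-coprime weights. Moreover, derived categories do not have the Jordan--H\"older property in general \cite{BBS,Kuz}.

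In this paper we answer both questions up to phantoms, for all symmetric quivers.

\subsection{Quasi-BPS categories}\label{sub:intro}
Fix a symmetric quiver $Q=(I,E)$ and a non-zero $d\in\mathbb N^I$. Let
\[\X(d)=R(d)/G(d)\to X(d)=\Spec A\]
be the stack of representations and its good moduli space. We identify $\delta\in\mathbb R^I$ with a real character of $G(d)$. Let $\W(d)=\frac12\sum_\beta[0,\beta]$, summing over the weights of $R(d)$. The category $\M(d;\delta)\subset D^b(\X(d))$ of \v Spenko--Van den Bergh \cite{SVdB} is generated by the bundles $\OO\otimes\Gamma_{G(d)}(\chi)$ whose highest weight satisfies $\chi+\rho-\delta\in\W(d)$. For a potential $W$, the quasi-BPS category is $\mathbb S(d;\delta)=\MF(\M(d;\delta),\Tr W)$.

Consider the symmetric form and the lattice
\begin{align*}
\kappa(e,e')&=\sum_{(a\to b)\in E}e^ae'^b-\sum_{a\in I}e^ae'^a,\\
\Xi&=\left\{(e,v)\in\mathbb Z^I\times\tfrac12\mathbb Z : 2v\equiv\kappa(e,d-e)\bmod 2\right\}.
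\end{align*}
Note that $\kappa(e,d-e)\bmod 2$ is additive in $e$. A dimension vector is \emph{simple} if it is that of a simple representation, and \emph{rigid} if it is the unit vector at a vertex without loops.

A \emph{weighted partition} of $d$ is a multiset $\alpha=\{(d_i,v_i)\}$ of elements of $\Xi$ such that the $d_i$ are simple, $\sum d_i=d$, and no pair $(d_i,v_i)$ with $d_i$ rigid is repeated. Let $\Pi(d)$ be the set of weighted partitions all of whose parts are primitive in $\Xi$.

For $(e,v)\in\Xi$ with $0\neq e\in\mathbb N^I$, define the slope
\[\mu(e,v)=\frac{v-\delta\cdot e}{\sum_a e^a}.\]
We call $\delta$ \emph{generic} if vectors of equal slope are proportional. This holds if $1$ and the $\delta^a$ are linearly independent over $\mathbb Q$, and it always holds if $Q$ has one vertex.

Let $\delta$ be generic and $\pi\in\Pi(d)$. Adding up the equal parts of $\pi$ and sorting by slope gives a sequence $(d_i,v_i)_{i=1}^k$. Let $\M_\pi$ be the image of $\bigotimes_i\M(d_i;\delta_i)$ under the Hall product, with $\delta_i$ as in \eqref{eq:deltai}. Let $\mathbb S_\pi=\MF(\M_\pi,\Tr W)$ be the corresponding product of quasi-BPS categories.

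\begin{thm}\label{thm:A}\emph{(Theorem \ref{thm:sod}, Subsection \ref{sub:proofs})}
For generic $\delta$ and any potential $W$, there are semiorthogonal decompositions
\[D^b(\X(d))=\langle\M_\pi:\pi\in\Pi(d)\rangle,\qquad \MF(\X(d),\Tr W)=\langle\mathbb S_\pi:\pi\in\Pi(d)\rangle,\]
and $K_0(\M_\pi)\ne0$ for every $\pi$.
\end{thm}

The existence of these decompositions is due to \cite{PT,BPT}, following \cite{SVdB2}. Theorem \ref{thm:A} only adds the list of non-zero summands, which does not depend on $\delta$.

\subsection{The Jordan--H\"older theorem}
The following is our main result. Additive invariants are recalled in Subsection \ref{sub:not}.

\begin{thm}\label{thm:B}\emph{(Subsection \ref{sub:proofs})}
Let $Q$ be a symmetric quiver, and let $D^b(\X(d))=\langle\A_j:j\in J\rangle$ be an arbitrary semiorthogonal decomposition. There is a unique decomposition $\Pi(d)=\bigsqcup_{j\in J}\Pi_j$ such that, for every generic $\delta$, every additive invariant $\mathsf E$ and every $j$, the projection to $\A_j$ induces an isomorphism
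\[\bigoplus_{\pi\in\Pi_j}\mathsf E(\M_\pi)\xrightarrow{\sim}\mathsf E(\A_j).\]
In particular, for every potential $W$,
\[\bigoplus_{\pi\in\Pi_j}K_*(\mathbb S_\pi)\xrightarrow{\sim}K_*\big(\MF(\A_j,\Tr W)\big).\]
\end{thm}

Thus $\Pi_j$ is empty if and only if $K_0(\A_j)=0$. In that case all additive invariants of $\A_j$ vanish, so $\A_j$ is zero or a phantom. The theorem applies, for example, to the decompositions of \cite{HL,BFK} attached to a stability condition.

\subsection{Indecomposability of quasi-BPS categories}
For arbitrary $\delta$, let $\Pi(d;\delta)\subset\Pi(d)$ consist of the partitions all of whose parts have slope zero.

\begin{thm}\label{thm:C}\emph{(Subsection \ref{sub:proofs})}

(i) Any semiorthogonal decomposition of $\M_\pi$ has exactly one summand with non-zero $K_0$.

(ii) For any $\delta$, the largest number of summands with non-zero $K_0$ in a semiorthogonal decomposition of $\M(d;\delta)$ is $\#\Pi(d;\delta)$.

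(iii) If $\#\Pi(d;\delta)=1$, then $0$ and $1$ are the only idempotents in the Grothendieck ring of $A$-linear endofunctors of $\M(d;\delta)$.
\end{thm}

For example, let $Q$ have one vertex and $2g+1\geq3$ loops. The category $\M(d)_v=\M(d;v/d)$ of \cite{PT} has $\#\Pi(d;v/d)=1$ for all $v\in\mathbb Z$. Its rational topological K-theory has the PBW decomposition, indexed by the partitions of $\gcd(d,v)$, see \cite{PTtop}. By (ii), no semiorthogonal decomposition separates the terms, as expected in \cite{BPT}. By (iii), the noncommutative motive of $\M(d)_v$ over $X(d)$ is indecomposable with integral coefficients, in contrast with the rational splitting of \cite{P2}.

Our results fall short of the strongest conceivable statement in two ways. First, we do not know whether phantom summands occur, so we do not prove that $\M_\pi$ is indecomposable in the strict sense. Second, we only treat decompositions of $\MF(\X(d),\Tr W)$ which are induced from $D^b(\X(d))$, as are those of \cite{PT}. A particular potential may allow more: for the one loop quiver with $W=x^2(x-1)^2$, the category $\mathbb S(1;0)$ splits according to the two zeros of $W$. We do not settle whether tripled potentials allow more.

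\subsection{Outline of the proof}
Along each stratum of $X(d)$, a transversal Euler form defines a lattice with an orthonormal basis labelled by weighted partitions. Any semiorthogonal decomposition must distribute these basis vectors among its summands (Section \ref{sec:local}). A congruence modulo a prime $p$ shows that replacing a part $p\gamma$ by $p$ copies of $\gamma$ does not change the summand (Section \ref{sec:cong}). This is modelled on the proof that the character ring of a finite group has connected spectrum \cite[\S11.4]{Serre}. Finally, a virtual functor which kills all the lattices is nilpotent (Section \ref{sec:nil}). The d\'evissage used there is familiar from Rost nilpotence, see \cite{VZ}.

\subsection{Notations}\label{sub:not}
We work over $\mathbb C$ and write $\X=\X(d)$, $X=X(d)$, $\D=D^b(\X)$. All dg-categories are pre-triangulated and idempotent complete, and \emph{linear} means $A$-linear. We write $\Rep(H)$ for the representation ring of $H$.

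A semiorthogonal decomposition is indexed by a totally ordered set, which may be infinite; every object has finitely many non-zero components. As $X$ is affine, the summands of such a decomposition of $\D$ are stable under $\Perf(A)$. Hence the projection functors $P_j\colon\D\to\A_j\subset\D$ are linear, and the decomposition admits base change, see \cite[Sections 2, 3]{Perry}.

An \emph{additive invariant} is a functor $\mathsf E$ from linear dg-categories to abelian groups which commutes with filtered unions and satisfies $\mathsf E(F)=\mathsf E(F')+\mathsf E(F'')$ for each exact triangle $F'\to F\to F''$ of linear functors. Examples are algebraic K-theory and Hochschild homology. Another is $\C\mapsto K_*(\MF(\C,\Tr W))$. Indeed, $\MF(\C,\Tr W)$ is obtained from $\mathrm{Fun}_{\mathbb C[t]}(\Perf\mathbb C,\C)$, where $t$ acts on $\C$ by $\Tr W$, by inverting the natural operator of degree two \cite{Preygel}, and this construction is exact on functors.

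\section{Preliminaries}

\subsection{Simple dimension vectors}
By \cite[Theorem 4]{LP}, a dimension vector $e$ is simple exactly in the following cases:
\begin{itemize}
\item $e$ is rigid;
\item its support is an oriented cycle and its non-zero entries are $1$;
\item its support is strongly connected and not an oriented cycle, and $\kappa(e,1_a)\geq0$ for all unit vectors $1_a$ in the support.
\end{itemize}
For simple $e$, the cone $X(e)$ has dimension $1+\kappa(e,e)$, which is positive unless $e$ is rigid.

\begin{lemma}\label{lem:simple}
If $e\in\mathbb N^I$ and $ne$ is simple for some $n\geq2$, then $e$ is simple and $\kappa(e,e)\geq1$.
\end{lemma}
\begin{proof}
The vector $ne$ is in the third case, hence so is $e$. If $\kappa(e,e)=0$, then $\kappa(e,1_a)=0$ on the support. Summing over $a$ shows that each vertex of the support has exactly one outgoing edge in it. The support would then be an oriented cycle.
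\end{proof}

Hence, if a weighted partition $\alpha$ has a part $p\gamma$ with $p$ prime and $\gamma\in\Xi$, then replacing this part by $p$ copies of $\gamma$ gives a weighted partition. We call this a \emph{$p$-splitting} of $\alpha$. Repeated splittings lead to a unique element $\alpha^{\rm prim}\in\Pi(d)$.

\subsection{The quasi-BPS decomposition}
We use the conventions of \cite[Subsection 2.2]{PT}. Write $G,R,\W$ for $G(d),R(d),\W(d)$, and $\mathfrak g$ for the Lie algebra of $G$. We declare the standard weights $\beta^a_i$ to be orthonormal and put $\sigma_d=\sum\beta_i^a$. In formulas for weights, a representation stands for the sum of its weights.

Let $\underline\gamma=(d_i,v_i)_{i=1}^k$ be a sequence in $\Xi$ such that $(d_i)$ is a partition of $d$. Let $\lambda$ be an antidominant cocharacter with Levi group $L=\prod G(d_i)$. The Hall product $m$ is given by pull-back and push-forward along
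\[\textstyle\prod_i\X(d_i)\leftarrow R^{\lambda\geq0}/G^{\lambda\geq0}\to\X.\]
Define $\nu=\nu(\underline\gamma)$ and the real characters $\delta_i$ of $G(d_i)$ by
\begin{equation}\label{eq:deltai}
\nu=\sum_i\mu(d_i,v_i)\sigma_{d_i},\qquad \sum_i\delta_i=\delta+\nu+\tfrac12R^{\lambda<0}-\tfrac12\mathfrak g^{\lambda<0}.
\end{equation}
The sum of the coefficients of $\delta_i$ is
\begin{equation}\label{eq:wi}
w_i=v_i+\tfrac12\sum_{j<i}\kappa(d_i,d_j)-\tfrac12\sum_{j>i}\kappa(d_i,d_j),
\end{equation}
and the condition $(d_i,v_i)\in\Xi$ means that $w_i\in\mathbb Z$. Put $\M(\underline\gamma)=\bigotimes_i\M(d_i;\delta_i)$.

For $s\geq0$, let $\C_s\subset\D$ be generated by the finitely many bundles $\OO\otimes\Gamma_G(\chi)$ for which $\chi+\rho-\delta$ has distance at most $s$ from $\W$. We call $\C_s$ a \emph{window}. Note that $\C_0=\M(d;\delta)$ and $\D=\bigcup_s\C_s$.

The next theorem is a form of the results of \cite{SVdB2,PT,BPT}. We include a proof because we need real $\delta$ and this particular formulation.

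\begin{thm}\label{thm:sod}
Let $\delta$ be arbitrary.

(i) If the slopes of $\underline\gamma$ are strictly increasing, then $m$ is fully faithful on $\M(\underline\gamma)$. The images $\M_{\nu(\underline\gamma)}$, ordered by decreasing $|\nu|$, form a semiorthogonal decomposition of $\D$. Those with $|\nu|\leq s$ generate $\C_s$.

(ii) If the slopes are weakly increasing, then $m(\M(\underline\gamma))\subset\M_{\nu(\underline\gamma)}$.
\end{thm}

\begin{proof}
The generators of $\M(\underline\gamma)$ are the $\OO\otimes\Gamma_L(\chi)$ with $\chi$ dominant for $L$ and
\begin{equation}\label{eq:face}
\chi+\rho-\delta-\nu\in\tfrac12R^{\lambda<0}+\textstyle\prod_i\W(d_i).
\end{equation}
The right hand side is the face of $\W$ on which $\lambda$ is minimal. By the Koszul resolution and the Borel--Weil--Bott theorem, $m(\OO\otimes\Gamma_L(\chi))$ is an iterated extension of shifts of bundles $\OO\otimes\Gamma_G(\chi_C)$. There is at most one for each submultiset $C$ of the weights of $R^{\lambda<0}$, and $\chi_C+\rho$ is Weyl conjugate to $\chi+\rho-\sum_{\beta\in C}\beta$. Since $R$ is self-dual,
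\begin{equation}\label{eq:koszul}
\chi+\rho-\delta-\nu-\textstyle\sum_{\beta\in C}\beta\in\W.
\end{equation}
If all slopes are equal, then $\nu$ is Weyl invariant, and \eqref{eq:koszul} proves (ii). In general, factor $m$ through the partition obtained by merging the parts of equal slope, and apply the same computation to each merged part.

We prove (i). For dominant $\chi$, write $\chi+\rho-\delta=\nu_\chi+f$, where $f$ is the nearest point of $\W$. Equivalently, $f$ is a point of $\W$ at which $\langle\nu_\chi,-\rangle$ is maximal. Whenever $\langle\nu,-\rangle$ is maximal at $f\in\W$, comparing $f$ with its reflections gives
\[\langle\nu,\beta\rangle\langle f,\beta\rangle\geq0\quad\text{for every root }\beta.\]
Thus $\nu_\chi$ is dominant. It equals $\nu(\underline\gamma)$ for a unique $\underline\gamma$ with strictly increasing slopes, and \eqref{eq:face} holds. Conversely, fix such a $\underline\gamma$ and an $L$-dominant solution $\chi$ of \eqref{eq:face}. The same inequality shows that $\chi+\rho$ is strictly dominant, so $\chi$ is dominant and $\nu_\chi=\nu$.

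For $C\ne\emptyset$ the point \eqref{eq:koszul} is not on the face, so $|\nu_{\chi_C}|<|\nu|$. We obtain a morphism
\begin{equation}\label{eq:unit}
\OO\otimes\Gamma_G(\chi)\to m(\OO\otimes\Gamma_L(\chi))
\end{equation}
whose cone is generated by bundles $\OO\otimes\Gamma_G(\chi')$ with $|\nu_{\chi'}|<|\nu|$. Generation follows by induction.

Now let $\chi'$ be dominant with $|\nu_{\chi'}|\leq|\nu|$. Then $\langle\nu,\chi'\rangle\leq\langle\nu,\chi\rangle$, with equality exactly when $\nu_{\chi'}=\nu$. By adjunction, $R\Hom(\OO\otimes\Gamma_G(\chi'),m(\OO\otimes\Gamma_L(\chi)))$ equals
\[R\Gamma\big(G^{\lambda\geq0},\Gamma_G(\chi')^\vee\otimes\mathbb C[R^{\lambda\geq0}]\otimes\Gamma_L(\chi)\big).\]
The coordinates on $R^{\lambda>0}$ and on the unipotent radical have positive $\nu$-weight. So this complex vanishes unless $\nu_{\chi'}=\nu$, and then it equals $R\Hom(\OO\otimes\Gamma_L(\chi'),\OO\otimes\Gamma_L(\chi))$. Together with \eqref{eq:unit}, this gives full faithfulness and semiorthogonality.
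\end{proof}

\section{Local invariants of semiorthogonal decompositions}\label{sec:local}

In this section, we assign each weighted partition to a summand of an arbitrary semiorthogonal decomposition of $\D$.

\subsection{Stalks of linear functors}
Let $F$ be a linear endofunctor of $\D$. For a flat noetherian $A$-algebra $B$, put $\X_B=\X\times_X\Spec B$ and $\D_B=\Perf(\X_B)$. By base change, $F$ induces an endofunctor $F_B$ of $\D_B$, compatibly with pull-backs. In particular, $F_B$ preserves the objects supported over any given closed subset of $\Spec B$.

A geometric point $z$ of $X$ corresponds to a semisimple representation $R_z$. Let $H_z$ be its automorphism group.

\begin{lemma}\label{lem:stalk}
Suppose that $B$ is henselian local with algebraically closed residue field, and let $z$ be the resulting geometric point. Taking the fiber at $R_z$ gives an isomorphism $K_0(\D_B)\cong\Rep(H_z)$.
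\end{lemma}
\begin{proof}
The category $\D_B$ is the union of the categories $\Perf(\End(\OO\otimes U))$ over all $G$-representations $U$. The map $\End(\OO\otimes U)\to\End_{H_z}(U)$ is surjective, because the orbit of $R_z$ is closed and $G$ is reductive. Its kernel lies in the radical, because $R_z$ is the only closed point of $\X_B$. Idempotents lift since $B$ is henselian. So the indecomposable projective modules correspond to the irreducible $H_z$-summands of $U$, and every irreducible representation of $H_z$ occurs in some $U$.
\end{proof}

We obtain an operator $F_z$ on $\Rep(H_z)$. It does not depend on $B$, since $B$ receives a local homomorphism from the strict henselization of $A$ at $z$. If $z'$ is any geometric point of $\Spec B$, pull-back to the strict henselization of $B$ at $z'$ gives a \emph{generization map} $\Rep(H_z)\to\Rep(H_{z'})$, which intertwines $F_z$ and $F_{z'}$.

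A \emph{type} is a sequence $\bd=(d_1,\dots,d_r)$ of simple dimension vectors with sum $d$. The tuples of simple representations $(R_1,\dots,R_r)$ form a smooth irreducible variety $Y_\bd\subset\prod R(d_i)$, which maps to $X$ by the direct sum. Every geometric point of $X$ comes from some type.

Let $H_\bd$ be the product of one $\mathbb C^*$ for each non-rigid $d_i$, and one $GL(n)$ for each rigid vector occurring $n$ times. Its maximal torus $T=(\mathbb C^*)^r$, with coordinates $t_i$, scales the summands $R_i$. If $z$ is the image of a geometric point $y$ of $Y_\bd$, then $H_\bd\subset H_z$ is a subgroup of maximal rank, so $\Rep(H_z)\subset\Rep(H_\bd)$. We call $y$ \emph{general} if $H_z=H_\bd$. General $\mathbb C$-points exist, since non-rigid simple representations have moduli.

\begin{lemma}\label{lem:const}
There is an operator $F_\bd$ on $\Rep(H_\bd)$ which restricts to $F_z$ for every such $z$. It is compatible with reorderings of $\bd$. In particular, it commutes with the permutations of the $t_i$ which preserve $\bd$.
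\end{lemma}
\begin{proof}
Define $F_\bd$ using a geometric generic point of $Y_\bd$. Given $y$, the homomorphism of strict henselizations $B=\OO^{\rm sh}_{X,z}\to\OO^{\rm sh}_{Y_\bd,y}$ sends a geometric generic point to a geometric point of $\Spec B$. The generization map is the inclusion $\Rep(H_z)\subset\Rep(H_\bd)$, because a vector bundle on $\Spec\OO^{\rm sh}_{Y_\bd,y}\times BT$ has constant weights. For the second claim, note that reordering a general $y$ does not change $z$.
\end{proof}

\subsection{The lattice of a type}\label{sub:lattice}
Let $x\in X(\mathbb C)$ be the image of a general point of $Y_\bd$. Put
\[H=H_\bd,\qquad V=\Ext^1(R_x,R_x),\qquad B=\widehat\OO_{X,x}.\]
By Luna's slice theorem, see \cite{LP}, $B$ is the completion of $\mathbb C[V]^H$ at the origin and $\X_B\cong V_B/H$. Here the subscript denotes base change along $\Spec B\to V\git H$.

For $i\ne j$, the weight $t_i/t_j$ occurs in $V$ with multiplicity $\kappa(d_i,d_j)$ if $R_i\not\cong R_j$, and does not occur otherwise. Also $V^T=V^H$. A total order on the isomorphism classes of the $R_i$ therefore gives a decomposition of $H$-representations
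\[V=V^H\oplus V_+\oplus V_-,\qquad V_-\cong V_+^\vee,\]
where $V_+$ is contracted by a central cocharacter. Put $\Delta=\sum_n(-1)^n[\bigwedge^nV_+]$.

Let $S\subset\Spec B$ be the closed subscheme $(V^H)_B$. Let $\LL_\bd\subset\Rep(H)$ be the group of classes of objects of $\D_B$ supported over $S$. It is preserved by $F_\bd$. If at least one of $a,b\in\D_B$ is supported over $S$, define
\[\chi_S(a,b)=\sum_n(-1)^n\operatorname{length}\Ext^n(a,b)_\eta,\]
where $\eta$ is the generic point of $S$. By additivity in each variable, $\chi_S$ induces a bilinear form on $\LL_\bd$.

\begin{prop}\label{prop:lattice}
We have $\LL_\bd=\Delta\cdot\Rep(H)$. The classes $\Delta[U]$, for $U$ irreducible, form an orthonormal basis with respect to $\chi_S$.
\end{prop}
\begin{proof}
The sheaf $a_U=\OO_{(V^H\oplus V_+)_B}\otimes U$ is supported over $S$ and has class $\Delta[U]$.

Conversely, let $a$ be supported over $S$. Let $V_1,V_2\subset V$ be the weight spaces of $t_i/t_j$ and $t_j/t_i$, of dimension $k>0$. The product of a coordinate on $V_1$ and a coordinate on $V_2$ is the restriction of the trace of a $2$-cycle of the Ext-quiver, and this trace vanishes on $S$. Hence the derived restriction of $a$ to the regular stack $(V_1\oplus V_2)_B/T$ is supported on $V_1\cup V_2$. Its class is a combination of twists of $\OO_{V_1}$ and $\OO_{V_2}$ by characters. Taking the fiber at the origin, we see that $(1-t_i/t_j)^k$ divides $[a]$ in $\Rep(T)$. These factors are powers of distinct primes, so $\Delta$ divides $[a]$. The quotient is Weyl invariant.

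By the Koszul resolution, $\chi_S(a_U,a_{U'})$ is the alternating sum over $n$ of the finite dimensions of
\[\left(\textstyle\bigwedge^nV_+^\vee\otimes\operatorname{Sym}V_+^\vee\otimes U^\vee\otimes U'\right)^H.\]
This sum is $\dim\Hom_H(U,U')$.
\end{proof}

For $\alpha=(d_i,v_i)_{i=1}^r$ with all $(d_i,v_i)\in\Xi$, put
\begin{equation}\label{eq:b}
b_\alpha=\sum_{\sigma\in W_H}\sigma\Big(\prod_it_i^{v_i}\prod_{i<j}\big((t_j/t_i)^{1/2}-(t_i/t_j)^{1/2}\big)^{\kappa(d_i,d_j)}\Big).
\end{equation}
By the definition of $\Xi$, no square roots remain. The factors with $R_i\not\cong R_j$ multiply to $\pm\Delta(\det V_+)^{-1/2}$. The other factors have $\kappa=-1$ and form the inverse of the Weyl denominator of $H$. By the Weyl character formula, $b_\alpha\neq0$ exactly when $\alpha$ is a weighted partition, and the non-zero $b_\alpha$ are, up to sign, precisely the basis vectors of Proposition \ref{prop:lattice}. Reordering $\alpha$ changes $b_\alpha$ by a sign and the corresponding permutation of the variables.

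\begin{cor}\label{cor:belong}
Let $\D=\langle\A_j:j\in J\rangle$, and let $\alpha$ be a weighted partition. There is a unique $j$ with $(P_j)_\bd b_\alpha=b_\alpha$, and the other projections kill $b_\alpha$. The index $j$ does not depend on the ordering of $\alpha$.
\end{cor}
\begin{proof}
We have a finite sum $b_\alpha=\sum_j(P_j)_\bd b_\alpha$ in $\LL_\bd$. Its terms are pairwise orthogonal, by semiorthogonality and the symmetry of $\chi_S$. As $b_\alpha$ has norm one, exactly one term is non-zero. The last claim follows from Lemma \ref{lem:const}.
\end{proof}

We then say that $\alpha$ \emph{belongs to} $\A_j$.

\subsection{The case of the quasi-BPS decomposition}

\begin{prop}\label{prop:standard}
Let $\delta$ be arbitrary, and order a weighted partition $\alpha$ by weakly increasing slope. In the decomposition of Theorem \ref{thm:sod}, $\alpha$ belongs to $\M_{\nu(\alpha)}$.
\end{prop}
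\begin{proof}
Define $\lambda$, $\delta_i$ and $w_i$ from $\alpha$ as in \eqref{eq:deltai} and \eqref{eq:wi}. Apply Theorem \ref{thm:sod} to $(d_i,\delta_i)$. Apart from $\M(d_i;\delta_i)$, all summands of central weight $w_i$ are Hall products of at least two factors, so they vanish on the simple locus. That locus is non-empty. Hence $\M(d_i;\delta_i)$ contains a non-zero vector bundle $\mathscr V_i$. By Theorem \ref{thm:sod}(ii), the object $a=m(\boxtimes_i\mathscr V_i)$ lies in $\M_{\nu(\alpha)}$.

The stacks of graded and filtered points commute with base change over the good moduli space, and for $V_B/H$ they are disjoint unions of fixed and attracting stacks, see \cite{HL2} and \cite[Subsection 3.3]{PT}. Regard $\lambda$ as a regular cocharacter of $T$. Then $a_B$ has a direct summand which is the push-forward from $(V^{\lambda\geq0})_B/H^{\lambda\geq0}$ of $n>0$ copies of the line bundle $\prod t_i^{w_i}$. By the Koszul resolution and the Weyl character formula, its class is
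\[n\sum_{\sigma\in W_H}\sigma\Big(\prod_it_i^{w_i}\prod_{i<j}(1-t_i/t_j)^{\kappa(d_i,d_j)}\Big)=nb_\alpha.\]
So the projection to $\M_{\nu(\alpha)}$ fixes $nb_\alpha$, and hence $b_\alpha$.
\end{proof}

\section{A congruence for linear functors}\label{sec:cong}

In this section, we show that no semiorthogonal decomposition separates a weighted partition from its splittings.

\begin{thm}\label{thm:cong}
Let $\alpha'$ be a $p$-splitting of $\alpha$, and let $\bd',\bd$ be their types. Let $F$ be an integral linear combination of linear endofunctors of $\D$. If $F_\bd b_\alpha=nb_\alpha$ and $F_{\bd'}b_{\alpha'}=n'b_{\alpha'}$, then $n\equiv n'\bmod p$.
\end{thm}

\begin{cor}\label{cor:prim}
In any semiorthogonal decomposition of $\D$, the partitions $\alpha$ and $\alpha^{\rm prim}$ belong to the same summand.
\end{cor}
\begin{proof}
For $F=P_j$, the eigenvalues $n,n'$ lie in $\{0,1\}$, so they are equal.
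\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
Subtracting a multiple of the identity, we may assume $n=0$. Write
\[\bd=(pe,d_{p+1},\dots,d_r),\qquad\bd'=(e,\dots,e,d_{p+1},\dots,d_r).\]
Put $k=\kappa(e,e)$, so $k\geq1$ by Lemma \ref{lem:simple}. We use the local model of Subsection \ref{sub:lattice} for $\bd'$, with $R_1,\dots,R_p$ first in the order. Then
\[H=(\mathbb C^*)^p\times H',\qquad V=V^H\oplus V_0\oplus V'_+\oplus V'_-,\]
where $V_0$ has the weights $t_i/t_j$ for distinct $i,j\leq p$, and $V'_\pm\subset V_\pm$. The class $\Delta'=\sum_q(-1)^q[\bigwedge^qV_+']$ is symmetric in $t_1,\dots,t_p$.

Let $\R=\mathbb Z[t_1^{\pm1},\dots,t_p^{\pm1}]=\bigoplus_u\R_u$, graded by total degree, so that $\Rep(H)=\R\otimes\Rep(H')$. Let $\mathfrak a\subset\R$ be generated by the elements $t_i/t_j-1$, and let $\mathfrak I\subset\mathfrak a$ be generated by
\begin{equation}\label{eq:ideal}
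\prod_{i\in C,\ j\notin C}(t_i-t_j)^k,\qquad\emptyset\neq C\subsetneq\{1,\dots,p\}.
\end{equation}
Modulo a prime containing $\mathfrak I$, the $t_i$ cannot be divided into two groups with no common value, so they are all equal. Hence $\mathfrak a^N\subset\mathfrak I$ for some $N$. We use the same letters for the extended ideals of $\Rep(H)$.

\smallskip
\noindent\emph{Step 1. The operator $F_{\bd'}$ preserves $\Delta'\Rep(H)$.}

Let $Z\subset\Spec B$ be the image of $(V^H\oplus V_0)_B$. There is a central cocharacter $\zeta$ of $H$, constant on the first $p$ coordinates, which contracts $V'_+$. So the sheaves $\OO_{(V^H\oplus V_0\oplus V'_+)_B}\otimes U$, of class $\Delta'[U]$, are supported over $Z$. Conversely, the divisibility argument of Proposition \ref{prop:lattice}, applied to the weights of $V'_+$, shows that $\Delta'$ divides the class of any object supported over $Z$. The claim follows since $F_B$ preserves supports.

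\smallskip
\noindent\emph{Step 2. The operator $F_{\bd'}$ preserves $\mathfrak I$ and is $\R_0$-linear modulo $\mathfrak I$.}

View $V_0$ as the space of representations of dimension $(1,\dots,1)$ of a quiver with $p$ vertices. Let $\Omega\subset V_B$ be the open set where the $V_0$-component is simple. Its complement is a union of linear subspaces indexed by the subsets $C$, whose classes are \eqref{eq:ideal} up to units. The equivariant K-theory of each of these subspaces is $\Rep(H)$, by the proof of Lemma \ref{lem:stalk}. The localization sequence gives
\[K_0(\Omega/H)=\Rep(H)/\mathfrak I.\]

The simple locus of $V_0$ is the preimage of an open subset of $V_0\git(\mathbb C^*)^p$, over which it is a principal $(\mathbb C^*)^p/\mathbb C^*$-bundle. Therefore $\Omega$ is the preimage of an open set $\overline\Omega\subset\Spec B$, and the line bundles $t_i/t_j$ on $\Omega/H$, for $i,j\leq p$, are pulled back from $\overline\Omega$. The base change of $F$ to $\overline\Omega$ commutes with tensoring by them.

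\smallskip
\noindent\emph{Step 3. The operator induced on $\Rep(H)/\mathfrak a$ is $F_\bd$.}

A geometric generic point of $(V^H\oplus V_0)_B$ has a closed orbit with stabilizer $\mathbb C^*\times H'=H_\bd$, where $\mathbb C^*$ is embedded diagonally. The weights of the tautological bundles show that the corresponding representation of $Q$ has type $\bd$. The generization map is the restriction $\Rep(H)\to\Rep(H_\bd)=\Rep(H)/\mathfrak a$. Now apply Lemma \ref{lem:const}.

\smallskip
\noindent\emph{Step 4. Conclusion.}

The cocharacter $\zeta$ grades $\Rep(H)/\mathfrak I$, and $\Delta'-1$ has only terms of positive degree. So $\Delta'$ is not a zero divisor modulo $\mathfrak I$. By Steps 1 and 2, the operator $\widetilde F(g)=F_{\bd'}(\Delta'g)/\Delta'$ is well defined, preserves $\mathfrak I$, and is $\R_0$-linear modulo $\mathfrak I$. It commutes with permutations of $t_1,\dots,t_p$ by Lemma \ref{lem:const}.

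Since $\kappa(pe,d_j)=p\kappa(e,d_j)$, formula \eqref{eq:b} gives an integer $l$ and an irreducible $H'$-representation $U'$ such that
\[b_{\alpha'}=\pm\Delta'D[U'],\qquad b_\alpha=\pm\big(\Delta't_1^u[U']\bmod\mathfrak a\big),\]
where $u$ is the degree of
\begin{equation}\label{eq:D}
D=(t_1\cdots t_p)^l\prod_{i<j\leq p}(t_i-t_j)^k.
\end{equation}
For $g\in\R_u$, let $\vartheta(g)[U']$ be the component of $\widetilde F(g[U'])$ in $\R_u[U']$. Then $\vartheta$ commutes with permutations, preserves $\mathfrak I\cap\R_u$, and is $\R_0$-linear modulo $\mathfrak I$. We have $\vartheta(D)=n'D$. By Step 3 and the assumption $n=0$, we have $\vartheta(\R_u)\subset\mathfrak a$. It follows that
\[\vartheta^N(\R_u)\subset\mathfrak a^N+\mathfrak I=\mathfrak I.\]
Lemma \ref{lem:arith} below, applied to $\vartheta^N$, shows that $p$ divides $n'$.
\end{proof}

It remains to prove the following elementary fact.

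\begin{lemma}\label{lem:arith}
Let $D\in\R_u$ be as in \eqref{eq:D}. Let $\varphi\colon\R_u\to\mathfrak I\cap\R_u$ be an additive map which commutes with the cyclic permutation $c$ of the variables. If $\varphi(D)=qD$ with $q\in\mathbb Z$, then $p$ divides $q$.
\end{lemma}
\begin{proof}
We have $cD=\epsilon D$, where $\epsilon=\pm1$ and $\epsilon^p=1$. Put $\mathrm{Nm}=\sum_{i=0}^{p-1}(\epsilon c)^i$. The group generated by $c$ permutes the monomials of degree $u$ freely, except for at most one fixed monomial. If $\epsilon=-1$, the coefficient of that monomial in $D$ is zero. If $\epsilon=1$, it is congruent modulo $p$ to $D(1,\dots,1)=0$. In both cases $D=\mathrm{Nm}(y)$ for some $y\in\R_u$.

For each total order on $\{1,\dots,p\}$, expand every $(t_i-t_j)^{-1}$ as a geometric series in the earlier variable divided by the later one. For $g\in\R_u$, let $\Psi(g)\in\mathbb Z$ be the sum, over all $p!$ orders, of the constant term of the expansion of $g/D$. Then
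\[\Psi(D)=p!,\qquad\Psi(\epsilon cg)=\Psi(g).\]
If $g$ is a multiple of the generator \eqref{eq:ideal} for $C$, then $g/D$ has no pole along $t_i=t_j$ for $i\in C$, $j\notin C$. Its constant term thus depends only on the orders induced on $C$ and on its complement. So $\Psi(g)$ is divisible by $\binom p{|C|}$, and therefore $\Psi(\mathfrak I\cap\R_u)\subset p\mathbb Z$. We conclude that
\[q\cdot p!=\Psi(\varphi(D))=\Psi(\mathrm{Nm}(\varphi(y)))=p\,\Psi(\varphi(y))\in p^2\mathbb Z.\qedhere\]
\end{proof}

\section{The Jordan--H\"older theorem}\label{sec:nil}

In this section, we show that the lattices $\LL_\bd$ detect linear functors up to nilpotents, and we deduce the main results.

\subsection{Endofunctors of windows}
Let $\C$ be a window. Then $\C\simeq\Perf(\Lambda)$, where $\Lambda=\End(\mathscr V)$ is a finite $A$-algebra and $\mathscr V$ is the sum of the generating bundles. By Theorem \ref{thm:sod}, the inclusion $\iota\colon\C\to\D$ has a right adjoint $\iota^!=R\Hom(\mathscr V,-)$.

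The functor $\Hom(\mathscr V,-)$ is exact, so every finitely generated right $\Lambda$-module is $\iota^!$ of a coherent sheaf, and hence is perfect. The same holds for $\Lambda_B=B\otimes_A\Lambda$ when $B$ is a completed local ring of $X$. It also holds for left $\Lambda$-modules, because $\mathscr V^\vee$ generates a window for $-\delta$.

By Morita theory \cite{Toen}, the linear endofunctors of $\C$ are therefore the functors $-\otimes^L_\Lambda\mathscr B$, where $\mathscr B$ is a dg-module over $\Lambda^{\rm op}\otimes^L_A\Lambda$ with bounded, finitely generated cohomology. Passing to cohomology identifies their Grothendieck ring $\E$ with $G_0(\Lambda^{\rm op}\otimes_A\Lambda)$. Each such functor $F$ has a linear left adjoint $F^*$, given by the dual of $\mathscr B$ as a left module. The assignment $F\mapsto F^*$ induces an additive map $\E\to\E$ which reverses products.

Let $\N\subset\E$ consist of those $F$ for which $(\iota F\iota^!)_\bd$ kills $\LL_\bd$ for every type $\bd$. It is a two-sided ideal.

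\begin{thm}\label{thm:nil}
There is an integer $n$, depending only on $Q$ and $d$, such that $\N^n=0$.
\end{thm}

We need a d\'evissage lemma. Let $B$ be a noetherian commutative $A$-algebra and $\Lambda_0$ a finite $B$-algebra. Since $\mathscr B$ is perfect as a left module, $-\otimes^L_\Lambda\mathscr B$ preserves the dg-modules over $\Lambda_0\otimes^L_A\Lambda$ with bounded, finitely generated cohomology. Thus $\E$ acts on $G_0(\Lambda_0\otimes_A\Lambda)$. The action commutes with flat extension of $B$ and with restriction of scalars in $\Lambda_0$. For a geometric point $z$ with values in $K$, write $\Lambda_z=K\otimes_A\Lambda$.

\begin{lemma}\label{lem:dev}
Let $\dim B\leq h$ and let $Z\subset\Spec B$ be closed. Suppose that an ideal $\mathcal J\subset\E$ kills $G_0(\Lambda_z)$ for every geometric point $z$ of $\Spec B\setminus Z$. Then $\mathcal J^{h+1}$ maps $G_0(\Lambda_0\otimes_A\Lambda)$ into the subgroup generated by modules supported on $Z$.
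\end{lemma}
\begin{proof}
Filter by the dimension of the support. It suffices to show the following: if $F\in\mathcal J$ and $M$ is killed by a prime $\mathfrak p\notin Z$, then $F[M]$ is a combination of modules supported on proper closed subsets of $\Spec B/\mathfrak p$. By the localization sequence, it is enough that $F$ kill $G_0((\Lambda_0\otimes_Bk(\mathfrak p))\otimes_A\Lambda)$.

This group embeds in the corresponding group over an algebraic closure $K$ of $k(\mathfrak p)$. The latter is generated by the classes of the modules $M_0\otimes_KM_1$, with $M_0$ a finite dimensional $\Lambda_0\otimes_BK$-module and $M_1$ a finite dimensional $\Lambda_z$-module. Finally, $F[M_0\otimes M_1]=[M_0]\otimes F[M_1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
For $a,b\in\LL_\bd$, adjunction gives
\[\chi_S(\iota F^*\iota^!a,b)=\chi_S(\iota\iota^!a,\iota F\iota^!b).\]
By Proposition \ref{prop:lattice}, the ideal $\N$ is thus stable under $F\mapsto F^*$, and so are its powers.

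Let $r(z)$ be the number of simple summands of $R_z$, that is, the rank of $H_z$. Put $h=\dim X$, $n_0=0$ and $n_r=(h+1)n_{r-1}+1$. We show by induction on $r$ that $\N^{n_r}$ kills $G_0(\Lambda_z)$ whenever $r(z)\leq r$. The case $r=0$ is vacuous.

Let $\bd$ be a type of length $r$, with $B$ and $S$ as in Subsection \ref{sub:lattice}. A closed orbit in $V$ whose stabilizer has rank $r$ meets $V^T=V^H$. So all geometric points of $\Spec B\setminus S$ have $r(z)<r$. By Lemma \ref{lem:dev} with $\Lambda_0=B$, the ideal $\N^{n_r-1}$ maps $K_0(\C_B)=G_0(\Lambda_B)$ into $\LL_\bd$. Therefore $(\iota F\iota^!)_\bd=0$ for all $F\in\N^{n_r}$.

Let $z$ be any geometric point of type $\bd$, and let $B'$ be the strict henselization of $A$ at $z$. By Lemma \ref{lem:const}, $\N^{n_r}$ kills the direct summand $K_0(\C_{B'})$ of $\Rep(H_z)$. The Euler pairing between $K_0(\C_{B'})$ and $G_0(\Lambda_z)$ is perfect, because the indecomposable projective modules and the simple modules give dual bases. Under this pairing, $F$ is the transpose of $F^*$. Hence $\N^{n_r}$ kills $G_0(\Lambda_z)$, which completes the induction.

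Take $r=\sum_ad^a$, and apply Lemma \ref{lem:dev} with $B=A$, $\Lambda_0=\Lambda^{\rm op}$ and $Z=\emptyset$. We find that $\N^{(h+1)n_r}$ kills the class of the identity functor.
\end{proof}

\subsection{Proofs of the main theorems}\label{sub:proofs}
For generic $\delta$, the category $\M_\pi$ is the summand $\M_{\nu(\pi)}$ of Theorem \ref{thm:sod}. The map $\pi\mapsto\nu(\pi)$ is injective on $\Pi(d)$, and $\nu(\alpha)=\nu(\alpha^{\rm prim})$. By Proposition \ref{prop:standard},
\begin{equation}\label{eq:belong}
\alpha\text{ belongs to }\M_\pi\iff\alpha^{\rm prim}=\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\Pi_j$ be the set of $\pi\in\Pi(d)$ which belong to $\A_j$. Fix $j$ and a generic $\delta$. Let $P'$ be the direct sum of the projections to $\M_\pi$ for $\pi\in\Pi_j$; this sum is finite on each window. By Corollary \ref{cor:prim} and \eqref{eq:belong}, the functors $P_j$ and $P'$ act in the same way on every $\LL_\bd$.

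Let $\varepsilon=\mathsf E(P_j)$ and $\varepsilon'=\mathsf E(P')$. They are idempotent operators on $\mathsf E(\D)$, with images $\mathsf E(\A_j)$ and $\bigoplus_{\pi\in\Pi_j}\mathsf E(\M_\pi)$.

Let $n$ be as in Theorem \ref{thm:nil}. Given a window $\C'$, choose a window $\C$ containing the images of $\C'$ under all composites of at most $n$ of the functors $P_j$ and $P'$. The class $[\iota^!P_j\iota]-[\iota^!P'\iota]$ lies in $\N$, so its $n$th power is zero. Hence $(\varepsilon-\varepsilon')^n$ kills the image of $\mathsf E(\C')$. As the windows exhaust $\D$, we get $(\varepsilon-\varepsilon')^n=0$.

The operator $\omega=1-(\varepsilon-\varepsilon')^2$ is therefore invertible. It commutes with $\varepsilon$ and $\varepsilon'$, and
\[\varepsilon'\varepsilon\varepsilon'=\omega\varepsilon',\qquad\varepsilon\varepsilon'\varepsilon=\omega\varepsilon.\]
It follows that $\varepsilon$ maps the image of $\varepsilon'$ isomorphically onto the image of $\varepsilon$.

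For uniqueness, let $(\Pi_j')$ have the stated property and let $\pi\in\Pi'_j$. Take $\mathsf E(\C)=K_0(\C_B)$, with $B$ attached to the type of $\pi$. By injectivity, $P_j$ does not kill $b_\pi$, so $\pi\in\Pi_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Each $\M(\underline\gamma)$ is generated by vector bundles, so it vanishes if and only if its $K_0$ does. Apply Theorem \ref{thm:B} to the decomposition of Theorem \ref{thm:sod}. By \eqref{eq:belong}, the summands $\M_\pi$ are non-zero and all other summands have $K_0=0$. The decomposition of $\MF(\X,\Tr W)$ is obtained by applying $\MF(-,\Tr W)$, see \cite[Proposition 2.5]{PT0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A semiorthogonal decomposition of a summand in Theorem \ref{thm:sod} extends to one of $\D$. By Proposition \ref{prop:standard}, the only element of $\Pi(d)$ which belongs to $\M_\pi$ is $\pi$, and those which belong to $\M(d;\delta)$ form $\Pi(d;\delta)$. So Theorem \ref{thm:B} gives (i) and the upper bound in (ii).

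To attain the bound, take a generic $\delta'$ close to $\delta$. By discreteness of the weight lattice, $\M(d;\delta)$ is the window for $\delta'$ of radius $|\delta-\delta'|$. It therefore decomposes into summands $\M_\pi$ for $\delta'$. By \eqref{eq:belong}, these are indexed by $\Pi(d;\delta)$.

For (iii), take $\C=\M(d;\delta)$ and an idempotent $F\in\E$. By Proposition \ref{prop:standard}, the image of $\iota\iota^!$ on $\LL_\bd$ is either zero or spanned by the one vector $b_\alpha$ with $v_i=\delta\cdot d_i$ for all $i$. Thus each such $b_\alpha$ is an eigenvector of $\iota F\iota^!$ with eigenvalue $0$ or $1$. All these $\alpha$ have the same $\alpha^{\rm prim}$, so the eigenvalues agree by Theorem \ref{thm:cong}. Hence $F$ or $1-F$ lies in $\N$, and it vanishes by Theorem \ref{thm:nil}.
\end{proof}

\end{document}
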